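\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\per}{\mathrm{per}}

\begin{document}

\title{The optimal fracture toughness of slender periodic lattices}
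\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fracture toughness of a periodic lattice of slender elastic--brittle beams is studied in the limit of small relative density $\bar\rho$. It is shown that no lattice has toughness of larger order than $\bar\rho^{1/2}$ in the plane or $\bar\rho^{3/4}$ in space, and that both orders are attained by a class of lattices made of straight fibres.

In the plane this proves the scaling law of Fleck and Qiu for the kagome lattice and shows that it cannot be improved. In space it shows that the pyrochlore lattice is optimal and beats the linear law of the octet truss. The estimates cover all crack lengths and all modes of loading.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{lattice material} is a periodic network of slender struts. If the struts are brittle, a crack advances as soon as the stress in one of them reaches the strength $\sigma_{\rm f}$ of the parent solid. The resulting fracture toughness is customarily written as
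\begin{equation}\label{law}
K_{\rm c}= D\,\bar\rho^{\,\alpha}\,\sigma_{\rm f}\sqrt{\ell},
\end{equation}
where $\ell$ is the cell size, $\bar\rho\ll1$ is the relative density, and $D$ and $\alpha$ depend on the geometry \cite{GA,FDA}. The smaller $\alpha$ is, the tougher the lattice is at low weight.

In the plane, the honeycomb has $\alpha=2$ and the triangular lattice has $\alpha=1$. Fleck and Qiu \cite{FQ} found by finite element computations that the kagome lattice has $\alpha=\frac12$. They explained this by a shear-lag model, in which the crack tip is blunted elastically over a distance $\ell/\bar\rho$. Tougher geometries have since been sought by numerical optimisation \cite{Holm} and among the semi-regular and demi-regular tilings \cite{OS1,OS2}, which gave the exponents $\frac32$, $1$ and, once more, $\frac12$. In space the benchmark is the octet truss, with $\alpha=1$ \cite{OM,Sh}. Exponents between $1.1$ and $1.3$ have been fitted for elastoplastic octet and three-dimensional kagome nanolattices \cite{Mau}.

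This leaves open how small $\alpha$ can be. The corresponding question for stiffness is well understood \cite{GD}. For toughness, to the author's knowledge, the kagome law has not been proved, no lower bound on $\alpha$ has been established, and no spatial beam lattice has been shown to have $\alpha<1$.

The existing analysis of cracked lattices, such as \cite{BHO,Bu}, treats a fixed, uniformly elliptic model. Here ellipticity is lost in the limit of interest, since a kagome lattice without bending stiffness has infinitely many mechanisms. Moreover, failure is decided by a single strut, so that pointwise estimates are needed, with the sharp dependence on both the slenderness and the crack length. Such estimates are proved in this paper, and they determine the optimal exponent in both dimensions.

\subsection{Outline of the main results}
The struts are linearly elastic beams with rigid joints and thickness of order $t\ell$. The geometry is fixed as $t\to0$, so that $\bar\rho\asymp t^{d-1}$ in dimension $d\in\{2,3\}$. Cracks are segments if $d=2$, and flat strips with fronts parallel to a lattice vector if $d=3$. Let $\sigma_{\rm c}(a)$ be the largest remote tension that the lattice sustains in the presence of any one crack normal to the load and of half-length at most $a\ell$. Set $K(a)=\sigma_{\rm c}(a)\sqrt{\pi a\ell}$, so that the toughness is the value of $K(a)$ for long cracks.

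\begin{mytheorem}[Theorem \ref{thm:all}, Corollary \ref{cor}]\label{A}
For every periodic lattice and every crack orientation there is a constant $C$ such that, for all $a$ and $t$,
\[
K(a)\le C\,\bar\rho^{\,\alpha_d}\sigma_{\rm f}\sqrt\ell,\qquad\text{where}\quad \alpha_2=\tfrac12,\quad \alpha_3=\tfrac34 .
\]
\end{mytheorem}

A lattice is called a \emph{fibre frame} if its struts line up into infinite straight fibres, with $d$ independent fibres through each node and with enough directions to resist every uniform strain (Definition \ref{def:fibre}). Examples are the kagome lattice and its spatial analogue, the pyrochlore lattice of corner-sharing tetrahedra.

\begin{mytheorem}[Theorem \ref{thm:fibre}, Corollary \ref{cor}]\label{B}
For every fibre frame and every crack orientation, if $t$ is small then
\[
\sigma_{\rm c}(a)\asymp\frac{\bar\rho\,\sigma_{\rm f}}{1+\sqrt{at}}\qquad\text{for all }a>0.
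\]
In particular $K(a)\asymp\bar\rho^{\,\alpha_d}\sigma_{\rm f}\sqrt\ell$ for all $a\ge1/t$. The constant in the lower bound does not depend on the orientation.
\end{mytheorem}

Thus the smallest possible exponent in \eqref{law} is $\frac12$ in the plane and $\frac34$ in space. Theorem \ref{B} also shows that cracks shorter than $\ell/t$ reduce the strength of a fibre frame by at most a constant factor.

\subsection{New concepts}
Theorem \ref{A} rests on a discrete form of Irwin's crack closure argument \cite{Ir}. The energy released by cutting a strut is the force before the cut times the opening after it. The opening is at most $1/t$ times the largest strain in the material, and this is the source of the exponents.

The main new ingredient in Theorem \ref{B} is that stress cannot concentrate in a fibre frame on scales below $1/t$, even at a crack tip (Theorem \ref{thm:sup}). No elliptic regularity is available on these scales. Instead, the displacement is split into its components along the fibres. The components parallel to a subspace are controlled by the transverse ones, and these in turn by a trace inequality along their own fibres. Descending from $\R^d$ to a point gains a factor $t$ for each dimension.

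Above the scale $1/t$ a predictor--corrector argument is used, as in \cite{EOS,BHO}, with a pair of kinematic and static predictors in the manner of \cite{PS}. The static predictor is obtained by passing to dual potentials, for which the free crack surface becomes a zero Dirichlet condition; see \cite{Bu} for this device in anti-plane lattice fracture. The potentials can be cut off near the crack without disturbing equilibrium, so no boundary layers have to be constructed.

\subsection{Outline of the paper}
Section \ref{sec:frame} introduces frames and cracks, and Section \ref{sec:model} the beam model. The results are stated in Section \ref{sec:main} and discussed in Section \ref{sec:concl}. The proofs are in Section \ref{sec:proofs}, apart from that of the existence of equilibria, which is in Appendix \ref{app}.

\section{Geometric and functional framework}\label{sec:frame}

\subsection{Periodic frames and fibre frames}
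Lengths are measured in units of $\ell$. Let $\Lambda\subset\R^d$ be a Bravais lattice with unit cell $Y$. A \emph{periodic frame} is a connected $\Lambda$-invariant graph $(X,B)$, with nodes $X\subset\R^d$ and straight struts $B$, having finitely many orbits of each. Struts are oriented periodically. The strut $b=(x,y)$ has length $\ell_b$, unit direction $e_b$ and midpoint $z_b$.

By periodicity there is $L\ge1$ with the following properties. Struts have length at most $L$, and every point is within distance $L$ of a node. Any two nodes $x,y$ are joined by a path of at most $L(1+|x-y|)$ struts lying within distance $L$ of the segment $[x,y]$.

\begin{definition}\label{def:fibre}
A periodic frame is a \emph{fibre frame} if
\begin{itemize}
\item[(F1)] the struts at each node form $d$ collinear opposite pairs, whose $d$ directions are linearly independent;
\item[(F2)] the matrices $e_b\otimes e_b$, $b\in B$, span the symmetric matrices.
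\end{itemize}
\end{definition}

By (F1) the struts join up into straight lines, called \emph{fibres}. A fibre $f$ has a direction $e_f$ and a nonzero period $\lambda_f\in\Lambda$. If all directions lay in two hyperplanes $n_1^\perp$ and $n_2^\perp$, the symmetric part of $n_1\otimes n_2$ would contradict (F2). Hence
\begin{equation}\label{span}
\text{the fibre directions not contained in a given proper subspace span }\R^d .
\end{equation}

For the principal examples, let $v_0,\dots,v_d$ be the vertices of a regular simplex and let $\Lambda$ be generated by the vectors $2(v_i-v_j)$. Take $X=\bigcup_i(v_i+\Lambda)$ and join each $x\in v_i+\Lambda$ to $x\pm(v_j-v_i)$ for $j\ne i$. This is the kagome lattice if $d=2$ and the pyrochlore lattice if $d=3$. Condition (F1) is clear. Condition (F2) holds because a quadratic form vanishing on all edges of a simplex is zero.

\subsection{Displacements, strains and self-stresses}
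A \emph{displacement} $\bu=(u,\omega)$ assigns to each node a vector $u(x)\in\R^d$ and a skew matrix $\omega(x)$. Equivalently, it assigns the infinitesimal rigid motion $\xi_x(z)=u(x)+\omega(x)(z-x)$. For $b=(x,y)$ set
\[
\gamma_b=u(y)-u(x)-\tfrac12\big(\omega(x)+\omega(y)\big)(y-x)=(\xi_y-\xi_x)(z_b).
\]
The \emph{strain} $s_b(\bu)=(\varepsilon_b,\kappa_b)$ consists of the elongation and the flexure,
\[
\varepsilon_b=\ell_b^{-1}e_b\cdot\big(u(y)-u(x)\big),\qquad 
\kappa_b=\big(\gamma_b-(e_b\cdot\gamma_b)e_b,\ \omega(y)-\omega(x)\big).
\]
It is an invertible linear function of $\xi_y-\xi_x$. Thus the strain vanishes exactly for the \emph{rigid} displacements $\br(x)=(\Omega x+c,\Omega)$. More generally, if $x$ and $y$ are joined by a path $P$ of at most $k$ struts, then
\begin{equation}\label{transport}
\sup_{|z-x|\le k}|\xi_y(z)-\xi_x(z)|\le C(k)\sum_{b\in P}|s_b(\bu)| .
\end{equation}

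A \emph{stress} is a family $\sigma=(\sigma_b)$ dual to the strains. It is a \emph{self-stress} if $\sum_b\sigma_b\cdot s_b(\bv)=0$ for all finitely supported $\bv$. For a matrix $F$ let $\bu_F(x)=(Fx,0)$. The \emph{mean} $\langle\sigma\rangle$ of a $\Lambda$-periodic self-stress is the matrix defined by
\[
\langle\sigma\rangle:F=|Y|^{-1}\sum_{b\in B/\Lambda}\sigma_b\cdot s_b(\bu_F).
\]
The corresponding sum over $B/\Lambda$ vanishes for the strain of any $\Lambda$-periodic displacement. If $F$ is skew, then $\bu_F$ is the sum of a rigid and a periodic displacement, so $\langle\sigma\rangle$ is symmetric.

\subsection{Cracks}
An \emph{orientation} is a unit normal $\nu$, together with a primitive vector $p\in\Lambda$ orthogonal to $\nu$ if $d=3$. Coordinates are chosen with $\nu$ along the $z_2$-axis and $p$ along the $z_3$-axis. A \emph{crack} of half-length $a$ is, after a shift of the origin, the set
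\[
\Gamma=\{z\in\R^d:\ |z_1|\le a,\ z_2=0\},
\]
where the \emph{crack plane} $\{z_2=0\}$ is required to contain no node. Its \emph{tips} are the sets $\{z_1=\pm a,\ z_2=0\}$. Struts meeting $\Gamma$ are \emph{cut}. The others are \emph{intact} and form the set $B_\Gamma$.

If $d=3$, the words $p$-periodic and modulo $p$ refer to translation by $p$. If $d=2$ they are to be ignored and $|p|$ is read as $1$. A rigid displacement is $p$-periodic if and only if $\Omega p=0$.

In a fibre frame one can leave the crack plane at a definite angle along some fibre through any given node. Consequently, with a constant independent of the orientation,
\begin{equation}\label{side}
\begin{gathered}
\text{two nodes on the same side of the crack plane and at distance at most $k$}\\
\text{are joined by a path of at most $C(k)$ struts on that side.}
\end{gathered}
\end{equation}
Each fibre is cut at most once, and the cracked fibre frame is connected.

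\section{The beam model}\label{sec:model}

\subsection{Energy and far-field state}
Let $t\in(0,1]$. In units of the axial stiffness, twice the energy of a strut is
\[
H_bs_b\cdot s_b=\ell_b\big(\varepsilon_b^2+t^2q_b(\kappa_b)\big),\qquad c_0|\kappa|^2\le q_b(\kappa)\le c_0^{-1}|\kappa|^2 .
\]
The quadratic forms $q_b$ are $\Lambda$-periodic and may depend on $t$, while $c_0>0$ is fixed. This covers Euler--Bernoulli and Timoshenko beams. The stress in the strut is $H_bs_b$. Write
\[
|s_b|_t^2=\varepsilon_b^2+t^2|\kappa_b|^2,
\]
and let $|\cdot|_*$ be the dual norm. Then $t|s|\le|s|_t\le|s|$, $|\sigma|\le|\sigma|_*\le|\sigma|/t$ and $|H_bs|_*\asymp|s|_t$. In beam theory the largest material stress in $b$, due to stretching, bending and torsion together, is comparable to $E_{\rm s}|s_b|_t$, where $E_{\rm s}$ is Young's modulus.

For a matrix $F$, let $\bc[F]$ be the $\Lambda$-periodic displacement that minimises the energy per cell of $\bu_F+\bc[F]$, normalised so that its vector part vanishes at a fixed node. The stress of $\bu_F+\bc[F]$ is a periodic self-stress, and it vanishes for skew $F$. Its mean is denoted by $\Cs F$. The quantity $F:\Cs F$ is twice the energy density, so the effective tensor $\Cs$ is positive definite on symmetric matrices.

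Given a symmetric \emph{remote stress} $\Sigma$, set
\[
E=\Cs^{-1}\Sigma,\qquad \bu^0=\bu_E+\bc[E],\qquad \sigma^{\per}_b[\Sigma]=H_bs_b(\bu^0).
\]

\subsection{Equilibria of a cracked frame}
Let $\Hc$ be the space of $p$-periodic displacements whose strain is an $\ell^2(B/p)$-limit of strains of displacements finitely supported modulo $p$. With sums taken modulo $p$, define
\[
\Bc_\Gamma(\bw,\bv)=\sum_{b\in B_\Gamma}H_bs_b(\bw)\cdot s_b(\bv),\qquad 
\Lc_\Gamma(\bv)=\sum_{b\notin B_\Gamma}\sigma_b^{\per}[\Sigma]\cdot s_b(\bv).
\]
The displacement $\bu^\Gamma=\bu^0+\bw$ is in equilibrium at every node of the cracked frame if
\begin{equation}\label{eq}
\Bc_\Gamma(\bw,\bv)=\Lc_\Gamma(\bv)\qquad\text{for all }\bv\in\Hc .
\end{equation}

\begin{lemma}\label{lem:exist}
Equation \eqref{eq} has a solution $\bw\in\Hc$. Its strain on $B_\Gamma$ and the number $\Lc_\Gamma(\bw)$ are uniquely determined.
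\end{lemma}

The quantities to be estimated are
\[
S(\Gamma,\Sigma)=\sup_{b\in B_\Gamma}|s_b(\bu^\Gamma)|_t,\qquad M(a,\Sigma)=\sup_\Gamma S(\Gamma,\Sigma),
\]
where $\Gamma$ ranges over the cracks of a given orientation and of half-length at most $a$.

\section{Main results}\label{sec:main}

\subsection{A bound for all periodic frames}
\begin{theorem}\label{thm:all}
For every periodic frame and every orientation there is $c>0$ such that, for all $t\in(0,1]$, $a>0$ and $\Sigma$,
\[
M(a,\Sigma)\ge c\big(|\Sigma|+|\Sigma\nu|\sqrt{at}\,\big).
\]
\end{theorem}

\subsection{Fibre frames}
In the next two theorems, $t_0>0$ and $C$ depend only on the frame and on $c_0$.

\begin{theorem}\label{thm:sup}
Consider a fibre frame with a crack $\Gamma$, and let $t\le t_0$ and $1/t\le R\le2/t$. If $\bu$ is in equilibrium at every node of the cracked frame, then
\[
\sup_{b\in B_\Gamma}|s_b(\bu)|_t^2\le C\Ec,\qquad\text{where}\quad 
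\Ec=\sup_{z\in\R^d}R^{-d}\sum_{b\in B_\Gamma,\ |z_b-z|\le R}|s_b(\bu)|_t^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:fibre}
Consider a fibre frame with a crack $\Gamma$ of half-length $a$. If $t\le t_0$ and $t|p|\le\frac12$, then
\[
S(\Gamma,\Sigma)\le C|\Sigma|\big(1+\sqrt{at}\,\big)\qquad\text{for all }\Sigma .
\]
\end{theorem}

\subsection{Strength and toughness}
In physical units the remote stress is comparable to $E_{\rm s}\bar\rho\,\Sigma$, and a strut fails when $E_{\rm s}|s_b|_t$ reaches a value comparable to $\sigma_{\rm f}$. For loading proportional to a fixed $\Sigma$ with $|\Sigma|=1$, the strength is therefore $\sigma_{\rm c}(a)\asymp\bar\rho\,\sigma_{\rm f}/M(a,\Sigma)$. Since $\bar\rho\asymp t^{d-1}$, the theorems give the following.

\begin{corollary}\label{cor}
Fix an orientation and $\Sigma$ with $\Sigma\nu\ne0$, and let $\alpha_d=1-\frac1{2(d-1)}$. Every periodic frame satisfies $K(a)\le C\bar\rho^{\,\alpha_d}\sigma_{\rm f}\sqrt\ell$. Every fibre frame satisfies, for small $t$,
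\[
\sigma_{\rm c}(a)\asymp\frac{\bar\rho\,\sigma_{\rm f}}{1+\sqrt{at}}\quad\text{for }a>0,\qquad 
K(a)\asymp\bar\rho^{\,\alpha_d}\sigma_{\rm f}\sqrt\ell\quad\text{for }a\ge1/t .
\]
\end{corollary}

The choice $\Sigma=\nu\otimes\nu$ gives Theorems \ref{A} and \ref{B}. Other choices give the shear modes.

\section{Conclusions and further research directions}\label{sec:concl}
The optimal toughness exponent has been identified within the linear elastic--brittle beam model, together with a simple geometric condition under which it is attained. The following questions are not addressed.

\subsection*{Prefactors and other optimal frames}
The bounds hold for all $a\ge1/t$, but the convergence of $K(a)$ as $a\to\infty$ is not proved, and the constant $D$ in \eqref{law} is not computed. Being a fibre frame is sufficient for optimality and is not claimed to be necessary.

\subsection*{Curved fronts}
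Spatial cracks have been taken with straight fronts, as in the usual definition of plane strain toughness. Penny-shaped cracks would require a finer localisation of the energy than that of Lemma \ref{lem:hole}.

\subsection*{Other failure mechanisms}
Buckling and plasticity lie outside the model, so the results are not in conflict with the exponents fitted in \cite{Mau}. Frames whose geometry changes with $\bar\rho$, or whose struts have thicknesses of different orders, are not covered by Theorem \ref{thm:all}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:all}}
In this subsection constants may depend on the orientation, and sums are taken modulo $p$. Write $M=M(a,\Sigma)$ and $\sigma^0=\sigma^\per[\Sigma]$. The strain of a solution of \eqref{eq} tends to zero far from the crack, so
\[
|s_b(\bu^0)|_t\le M,\qquad |\sigma^0_b|\le CM,\qquad|\Sigma|\le CM .
\]
It therefore suffices to treat the case where $2a$ is a large integer. Fix a crack of half-length $a$. For $1\le j\le2a$ let $\Gamma_j$ be its part with $z_1\le-a+j$, and let $\Gamma_0=\emptyset$. The released energy
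\[
G(\Gamma)=\sum_{b\notin B_\Gamma}\sigma_b^0\cdot s_b(\bu^\Gamma)
\]
is well defined by Lemma \ref{lem:exist}. It will be bounded from above and from below.

\subsubsection*{Step 1: connectivity near a tip}
Let $\Gamma=\Gamma_j$, and call a node \emph{remote} if its distance from $\Gamma$ exceeds $3L$. Two remote nodes at bounded distance from each other and from the right tip are joined by a bounded intact path, going round the tip if necessary. Let $x$ be a node within distance $L+1$ of this tip. The claim is that either the component of $x$ in $(X,B_\Gamma)$ has at most $C$ nodes modulo $p$, or $x$ is joined to a remote node by at most $C$ intact struts.

Let $n$ be the number of orbits of nodes, and fix constants $r\gg r_0\gg nL$. If the component stays within distance $r$ of the tip, the first alternative holds. Otherwise there is an intact path of bounded length, self-avoiding modulo $p$, from $x$ to distance $r$. It contains a subpath $P$ of $n$ struts at distance at least $r_0$ from both tips.

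If $P$ has a remote node, the claim follows. If not, $P$ lies on one side of the crack plane. Two of its nodes differ by some $\lambda\in\Lambda$ with $|\lambda|\le nL$, which is not parallel to $p$. Choose the sign of $\lambda$ so that it points away from the plane or, if $\lambda\cdot\nu=0$, so that $\lambda_1>0$. The translates $P+k\lambda$, $k\ge0$, form a connected set on the same side of the plane. As $\lambda$ belongs to a finite set, they reach a remote node after boundedly many steps.

\subsubsection*{Step 2: crack closure}
Let $\bu=\bu^0+\bw$ and $\bu'=\bu^0+\bw'$ be the equilibria for $\Gamma=\Gamma_{j-1}$ and $\Gamma'=\Gamma_j$. Equation \eqref{eq} can be written as
\[
\Bc_\emptyset(\bw,\bv)=\sum_{b\notin B_\Gamma}H_bs_b(\bu)\cdot s_b(\bv).
\]
Take $\bv=\bw'$ here, take $\bv=\bw$ in the equation for $\Gamma'$, and subtract. This gives
\begin{equation}\label{closure}
G(\Gamma')-G(\Gamma)=\sum_{b\in B_\Gamma\setminus B_{\Gamma'}}H_bs_b(\bu)\cdot s_b(\bu').
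\end{equation}
The sum has boundedly many terms, and $|H_bs_b(\bu)|\le CM$ in each of them.

On $B_{\Gamma'}$ one has $|s_b(\bw')|\le2M/t$. By Step 1, the ends of the struts in \eqref{closure} lie either in components of bounded size modulo $p$, or in a single intact subgraph $Z$ of the unbounded component. The subgraph $Z$ can be taken connected, $p$-periodic and of bounded size modulo $p$.

There are only finitely many such subgraphs up to translation. Hence, on each of them, $\bw'$ is within $CM/t$ of a strain-free $p$-periodic displacement. On $Z$ that displacement is rigid, and it is subtracted from $\bw'$ everywhere. The strain-free parts on the bounded components are then subtracted from $\bw'$ on those components. The result still solves \eqref{eq} for $\Gamma'$, and it satisfies $|s_b(\bu')|\le CM/t$ for all $b$ in \eqref{closure}. Summing over $j$ gives
\begin{equation}\label{Gupper}
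G(\Gamma_{2a})\le CaM^2/t .
\end{equation}

\subsubsection*{Step 3: the released energy is of order $a^2$}
Let $\Gamma=\Gamma_{2a}$. By \eqref{eq}, for all $\bv\in\Hc$,
\[
G(\Gamma)\ge\Lc_\Gamma(\bw)=\Bc_\Gamma(\bw,\bw),\qquad\text{hence}\qquad \Lc_\Gamma(\bv)^2\le G(\Gamma)\,\Bc_\Gamma(\bv,\bv).
\]
Fix a smooth function $\chi$ on $\R^2$, supported in the disc of radius $\frac12$, with $\int\chi(z_1,0)\,dz_1=1$. Let $\beta$ be a unit vector with $\beta\cdot\Sigma\nu=|\Sigma\nu|$. Set $\chi_a(z)=\chi(z_1/a,z_2/a)$, and let $\bv(x)=(\chi_a(x)\beta,0)$ if $x_2>0$ and $\bv(x)=0$ otherwise.

This displacement vanishes at both ends of every intact strut crossing the crack plane. Therefore $\Bc_\Gamma(\bv,\bv)\le C$. On struts above the plane, $s_b(\bv)=s_b(\bu_F)+O(a^{-2})$ with $F=\beta\otimes\nabla\chi_a(z_b)$. Since $\sigma^0$ is a self-stress with mean $\Sigma$, summation cell by cell gives
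\[
\Lc_\Gamma(\bv)=-\sum_{b\in B_\Gamma}\sigma^0_b\cdot s_b(\bv)
=-|p|\int_{z_2>0}\beta\cdot\Sigma\nabla\chi_a\,dz_1dz_2+O(M)=|p|\,a\,|\Sigma\nu|+O(M).
\]
Together with \eqref{Gupper}, this yields $a|\Sigma\nu|\le CM\sqrt{a/t}$. \qed

\subsection{A Korn inequality}
From now on the frame is a fibre frame, constants depend only on the frame and on $c_0$, and $t_0$ is small. For $r\ge1/t$, consider a grid of cubes of side $r$ having the crack plane as a grid plane. Two cubes are \emph{linked} if they share a face whose relative interior does not meet $\Gamma$.

\begin{lemma}\label{lem:korn}
Let $A$ be a cube of the grid or the union of two linked cubes. For every displacement $\bu$ there is a rigid displacement $\br$ with
\[
\sum_{x\in X\cap A}|\bu(x)-\br(x)|^2\le Cr^2\sum_{b\in B_\Gamma,\ \dist(z_b,A)\le C}|s_b(\bu)|_t^2 .
\]
If $d=3$, $\bu$ is $p$-periodic and $r$ is an even multiple of $|p|$, then $\br$ can be taken $p$-periodic.
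\end{lemma}

\begin{proof}
Let $\varphi$ be the multilinear hat function of $\Lambda$, convolved with an even mollifier. Then $\sum_{\lambda}\varphi(z-\lambda)g(\lambda)=g(z)$ for every affine $g$. For each fibre direction choose a fibre $f$, and let $\varphi_f$ be the convolution of $\varphi$ with the uniform probability measure on $[-\lambda_f/2,\lambda_f/2]$. It has the same reproducing property. Let $X_0$ be an orbit of nodes, let $X_f$ be the orbit of a node of $f$, and set
\begin{equation}\label{interp}
U(z)=\sum_{x\in X_0}\varphi(z-x)u(x),\qquad U_f(z)=\sum_{x\in X_f}\varphi_f(z-x)u(x).
\end{equation}
Let $A'$ be the concentric homothetic copy of $A$ at a large constant distance from $\partial A$. For $z\in A'$, let $\bar s(z)$ and $\bar\varepsilon(z)$ be the sums of $|s_b|$ and $|\varepsilon_b|$ over the struts within a suitable smaller constant distance of $z$. These struts are intact.

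Both interpolants reproduce rigid motions, so \eqref{transport} gives $|U-U_f|\le C\bar s$. Moreover,
\[
\lambda_f\cdot\nabla(e_f\cdot U_f)(z)=\sum_{x\in X_f}\varphi(z-x-\lambda_f/2)\,e_f\cdot\big(u(x+\lambda_f)-u(x)\big)=O(\bar\varepsilon(z)).
\]
Write $e(U)$ for the symmetric gradient. Then $e_f\cdot e(U)e_f$ is the sum of a function bounded by $C\bar\varepsilon$ and a derivative of a function bounded by $C\bar s$. By (F2),
\[
\|e(U)\|_{H^{-1}(A')}\le C\big(r\|\bar\varepsilon\|_{L^2(A')}+\|\bar s\|_{L^2(A')}\big),
\]
where $H^{-1}$ is dual to $H^1_0$ with the norm $\|\nabla\cdot\|_{L^2}$.

Korn's inequality in $L^2$ states that, on a bounded Lipschitz domain, there is a rigid motion $\xi$ with $\|U-\xi\|_{L^2}\le C\|e(U)\|_{H^{-1}}$. See \cite[\S3]{ACGK}; in any dimension it follows from the Ne\v{c}as inequality. Its constant is scale invariant, and only two shapes of $A'$ occur. Since $r^2\varepsilon_b^2+|s_b|^2\le Cr^2|s_b|_t^2$, the quantity $\|U-\xi\|^2_{L^2(A')}$ is bounded by the right-hand side in the lemma.

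Let $\br$ be the rigid displacement given by $\xi$. For a node $x\in A$, choose a unit ball in $A'$ on the same side of the crack plane and at bounded distance from $x$. By \eqref{side} and \eqref{transport}, on this ball $|U-\xi_x|$ is bounded by $C$ times the sum of $|s_b|$ over the intact struts near $x$. Also $|\bu(x)-\br(x)|$ is at most $C$ times the $L^2$ norm of $\xi_x-\xi$ on the ball. Squaring and summing over $x$ proves the inequality.

In the periodic case let $\Omega$ be the skew part of $\br$, and let $h$ be the multiple of $p$ of length $r/2$. If both $x$ and $x+h$ lie in $A$, then $|\Omega h|\le|\bu-\br|(x)+|\bu-\br|(x+h)$. Hence $r^d|\Omega h|^2\le C\sum_{X\cap A}|\bu-\br|^2$. Setting the third row and column of $\Omega$ to zero, while keeping the value of $\xi$ at the centre of $A$, changes $\br$ by at most $C|\Omega h|$ on $A$.
\end{proof}

If $A_1$ and $A_2$ are linked, the lemma applied to $A_1$, $A_2$ and $A_1\cup A_2$ shows that the rigid displacements of $A_1$ and $A_2$ differ, on these cubes, by an amount obeying the same bound. This will be used along chains of linked cubes.

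\subsection{Proof of Theorem \ref{thm:sup}}
Assume that $\Ec<\infty$. All sums over struts are now over the whole of $B_\Gamma$. Fix a node $x_0$, and let $D(x)$ be the graph distance from $x_0$ in the cracked frame. Let $\theta(x)=e^{-\delta tD(x)}$, where the constant $\delta\in(0,1]$ is fixed in Step 2. A weight evaluated on a strut means its value at the first end.

\subsubsection*{Step 1: removing a rigid displacement}
Use the grid of side $R$. The ends of an intact path of at most $R$ struts lie in cubes joined by at most $C$ links. This is clear if the path stays on one side of the crack plane. If it crosses the plane, it does so outside $\Gamma$, and a grid face in the plane that is disjoint from $\Gamma$ lies within distance $2R$ of the crossing.

Thus, if $D(x)\le kR$ with $k\ge1$, the cube of $x$ is at most $Ck$ links from that of $x_0$. By Lemma \ref{lem:korn}, the rigid displacements of these two cubes differ by at most $Ck^2R\sqrt\Ec$ on the former. Subtracting from $\bu$ the rigid displacement of the cube of $x_0$, one may assume that
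\begin{equation}\label{top}
t^2\sum_x\theta^2|\bu|^2+\sum_b\theta^2\varepsilon_b^2\le C(\delta)R^d\Ec .
\end{equation}

Let $V$ be a subspace spanned by fibre directions, with $k=\dim V\in\{0,\dots,d\}$. For a fixed $z\in\R^d$ define
\[
\psi_V(x)=\theta(x)\,e^{-2^{-k}\delta\dist(x,z+V)},\qquad 
J(V)=t^2\sum_x\psi_V^2|\bu|^2+\sum_{b\parallel V}\psi_V^2\varepsilon_b^2 .
\]
It will be shown by downward induction on $k$ that, uniformly in $z$,
\begin{equation}\label{J}
J(V)\le CR^{k}\Ec .
\end{equation}
The case $k=d$ is \eqref{top}. Let $k<d$ and write $\psi=\psi_V$.

\subsubsection*{Step 2: control by the transverse fibres}
For $x\in f$ put $a_f(x)=e_f\cdot u(x)$. By (F1), the $d$ numbers $a_f(x)$ are coordinates for $u(x)$. The elongations of the struts of $f$ depend only on $a_f$.

Split $\bu=\bu'+\bu''$, where $\bu'$ carries $\omega$ and the coordinates $a_f$ with $f\parallel V$, while $\bu''$ carries the remaining coordinates. Set
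\[
m^2=\sum_b\psi^2|s_b(\bu')|_t^2,\qquad n_1^2=t^2\sum_x\psi^2|\bu'|^2,\qquad n_2^2=t^2\sum_x\psi^2|\bu''|^2 .
\]
These are finite by \eqref{top}.

First, $n_1\le Cm$ with $C$ independent of $\delta$. To see this, fix a node $x$ and a fibre direction $e\notin V$. Choose $d+1$ affinely independent nodes on fibres of direction $e$, in a fixed pattern, at bounded distance from $x$ and on its side of the crack plane. At these nodes $e\cdot u'=0$. Let $\xi'_x$ be the rigid motion of $\bu'$ at $x$. By \eqref{side} and \eqref{transport}, the affine function $e\cdot\xi_x'$ is bounded near $x$ by $C\sum|s_b(\bu')|$, where the sum is over the struts within bounded graph distance of $x$. By \eqref{span}, the same bound holds for $|\bu'(x)|$. It remains to use $t|s_b|\le|s_b|_t$ and the fact that $\psi$ changes by a bounded factor along bounded intact paths.

Next, test the equilibrium equations with $\psi^2\bu'$, which is permitted because $\psi\bu\in\ell^2$. Along any intact strut the relative change of $\psi$ is at most $C\delta$. Along an intact strut parallel to $V$ it is at most $C\delta t$. On struts not parallel to $V$, neither $\bu'$ nor $\psi^2\bu'$ produces any elongation. Hence, for $b=(x,y)\in B_\Gamma$,
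\[
\big|s_b(\psi^2\bu')-\psi(x)^2s_b(\bu')\big|_t\le C\delta t\,\psi(x)^2|\bu'(y)| .
\]
On every strut at least one of $\varepsilon_b(\bu'')$ and $\varepsilon_b(\psi^2\bu')$ vanishes. Thus these two displacements are coupled only through flexure, and
\[
|H_bs_b(\bu'')\cdot s_b(\psi^2\bu')|\le Ct\big(|\bu''(x)|+|\bu''(y)|\big)\,|s_b(\psi^2\bu')|_t .
\]
The equation $\sum_bH_bs_b(\bu)\cdot s_b(\psi^2\bu')=0$ now gives
\[
m^2\le C\delta\,m\,n_1+Cn_2(m+\delta n_1).
\]
Fix $\delta$ small. Then $m+n_1\le Cn_2$, and therefore $J(V)\le Cn_2^2$.

\subsubsection*{Step 3: a trace inequality along the transverse fibres}
Let $f$ have direction $e\notin V$, and let $V'=V+\R e$. Each intact piece of $f$ is a line or a half-line, along which $\psi_{V'}$ has relative change at most $Ct$ per strut. Comparing $a_f(x)$ with its average over $\lceil R\rceil$ consecutive nodes of the same piece gives
\[
\sup_{x\in f}\psi_{V'}^2a_f^2\le C\Big(t\sum_{x\in f}\psi_{V'}^2a_f^2+t^{-1}\sum_{b\subset f}\psi_{V'}^2\varepsilon_b^2\Big).
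\]
Also $\psi_V\le\psi_{V'}\exp(-2^{-k-1}\delta\dist(x,z+V))$. Since $e\notin V$, the last factor has bounded sum over $x\in f$. Summing over all fibres not parallel to $V$ yields
\[
n_2^2\le Ct^2\sum_{e\notin V}\ \sum_{f\parallel e}\ \sup_{x\in f}\psi_{V+\R e}^2a_f^2\le Ct\sum_{e\notin V}J(V+\R e).
\]
With Step 2 and the induction hypothesis, this proves \eqref{J}.

\subsubsection*{Step 4: the pointwise bound}
Taking $V=\{0\}$ and $z=x$ in \eqref{J} gives $|\bu(x)|\le CR\sqrt\Ec$ whenever $D(x)\le2R$. In particular $t|\kappa_b|\le C\sqrt\Ec$ for the intact struts at $x_0$. The node $x_0$ was arbitrary and strains do not see rigid displacements, so this holds on all of $B_\Gamma$.

Let $b$ and $b'$ be consecutive intact struts of a fibre $f$, meeting at $x$. Varying the single coordinate $a_f(x)$ in the equilibrium equations gives
\[
|\varepsilon_b-\varepsilon_{b'}|\le Ct^2\sup_{B_\Gamma}|\kappa|\le Ct\sqrt\Ec .
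\]
Every intact strut at $x_0$ belongs to a run of $\lceil R\rceil$ consecutive intact struts of its fibre. Along this run $\varepsilon$ varies by at most $C\sqrt\Ec$. Its length-weighted mean is the increment of $a_f$ divided by the length of the run, which is also at most $C\sqrt\Ec$. Hence $|\varepsilon_b|\le C\sqrt\Ec$. \qed

\subsection{Proof of Theorem \ref{thm:fibre}}
Choose $R\in[1/t,2/t]$ to be an even multiple of $|p|$, and put $a_+=\max(a,R)$. By Theorem \ref{thm:sup}, it suffices to show that $\bu^\Gamma$ satisfies
\begin{equation}\label{goal}
\Ec\le C|\Sigma|^2a_+/R .
\end{equation}

\subsubsection{Uniform bounds for the far field}
\begin{lemma}\label{lem:cell}
Uniformly in $t$, one has $|\bc[F]|\le C|F|$ and $|\sigma^\per_b[\Sigma]|_*\le C|\Sigma|$. Moreover, $E:\Cs E\asymp|E|^2$ for symmetric $E$.
\end{lemma}
\begin{proof}
The elongation $\varepsilon_b(\bu_F)=e_b\cdot Fe_b$ is constant along each fibre. Hence $\sum_{B/\Lambda}\ell_b\varepsilon_b(\bu_F)\varepsilon_b(\bc)=0$ for periodic $\bc$. Twice the energy per cell of $\bu_F+\bc$ thus equals
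\[
\sum_{b\in B/\Lambda}\ell_b\Big((e_b\cdot Fe_b)^2+\varepsilon_b(\bc)^2+t^2q_b\big(\kappa_b(\bu_F+\bc)\big)\Big).
\]
Comparison with $\bc=0$ shows that the minimiser has $|s_b(\bc)|\le C|F|$, and so $|\bc|\le C|F|$. The bounds on $\Cs$ follow from this formula and (F2), and they imply the bound on $\sigma^\per$.
\end{proof}

\subsubsection{From continuum stresses to self-stresses}
\begin{lemma}\label{lem:lift}
Let $T$ be a symmetric, divergence-free, $p$-periodic matrix field of class $C^1$ on $\R^d$. There is a $p$-periodic self-stress $\sigma$ of the uncut frame with
\[
\big|\sigma_b-\sigma_b^\per[T(z_b)]\big|\le C\sup_{|z-z_b|\le C}|\nabla T(z)|\qquad\text{for all }b\in B.
\]
\end{lemma}
\begin{proof}
The first step is to show that every $\Lambda$-periodic self-stress with zero mean is the sum of the $\Lambda$-translates of a finitely supported self-stress. By finite-dimensional duality, it suffices to show that it annihilates every periodic strain field $s$ which annihilates all finitely supported self-stresses.

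Applying a linear functional to the signed sum of the rigid motions encoded by a strain field around a cycle defines a finitely supported self-stress. So these sums vanish for $s$, and $s=s(\bu)$ for some displacement $\bu$. By periodicity of $s$, the displacement $\bu(\cdot+\lambda)-\bu$ is rigid for each $\lambda\in\Lambda$, say equal to $(\Omega_\lambda x+c_\lambda,\Omega_\lambda)$.

The map $\lambda\mapsto\Omega_\lambda$ is additive. Since translations commute, $\Omega_\lambda\mu=\Omega_\mu\lambda$. The form $\mu'\cdot\Omega_\lambda\mu$ is therefore symmetric in $(\lambda,\mu)$ and skew in $(\mu,\mu')$, so it vanishes. Then $c_\lambda=F\lambda$ for some matrix $F$, and $\bu-\bu_F$ is periodic. A periodic self-stress with zero mean annihilates the strain of such a displacement, as required.

Now let $U$ be the interpolant \eqref{interp} of a displacement $\bv$. The matrix $e(U)(z)$ depends on boundedly many nodes near $z$ and vanishes if $\bv$ is rigid. Hence
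\[
e(U)(z)=\sum_bN_b(z)s_b(\bv),
\]
with bounded linear maps $N_b(z)$ that vanish for $|z-z_b|>C$ and satisfy $N_{b+\lambda}(z+\lambda)=N_b(z)$. Put $\sigma'_b[T]=\int N_b(z)^{\mathsf T}T(z)\,dz$. For finitely supported $\bv$,
\[
\sum_b\sigma'_b[T]\cdot s_b(\bv)=\int T:e(U)=0,
\]
so $\sigma'[T]$ is a self-stress.

For a constant matrix $T_0$ the self-stress $\sigma'[T_0]$ is periodic with mean $T_0$, because $U(z)=Fz$ when $\bv=\bu_F$. By the first step, $\sigma^\per[T_0]-\sigma'[T_0]$ is the sum of the translates of a finitely supported self-stress $\eta[T_0]$. Use a fixed linear right inverse of the summation map, which does not depend on $t$. Then $\eta[T_0]$ is linear in $T_0$, has a fixed support, and is bounded by $C|T_0|$ by Lemma \ref{lem:cell}. The self-stress
\[
\sigma_b=\sigma'_b[T]+\sum_{\lambda\in\Lambda}\eta_{b-\lambda}[T(\lambda)]
\]
depends linearly and locally on $T$, and it equals $\sigma_b^\per[T]$ for constant $T$. The estimate follows.
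\end{proof}

\subsubsection{The predictors}
All continuum fields below are independent of $z_3$. Let $\tau(z)$ be the distance from $z$ to the nearer tip. If $a\le R$, set $W=0$. If $a>R$, let $W$ be the continuum crack solution, which is given as follows.

Define $d\times d$ matrices by $\mathsf Q_{ik}=\Cs_{i1k1}$, $\mathsf P_{ik}=\Cs_{i1k2}$ and $\mathsf T_{ik}=\Cs_{i2k2}$. For positive definite $\Cs$, the equation
\[
\mathsf T\mathsf N^2+(\mathsf P+\mathsf P^{\mathsf T})\mathsf N+\mathsf Q=0
\]
has a unique solution with spectrum in the open upper half-plane. It depends continuously on $\Cs$, and $\mathsf P^{\mathsf T}+\mathsf T\mathsf N$ is invertible, being a multiple of the surface impedance matrix \cite{Ting,MF}. Let $\phi(w)=\sqrt{w^2-a^2}-w$, holomorphic off $[-a,a]$ and vanishing at infinity, and set
\[
W(z)=\operatorname{Re}\big[\phi(z_1\mathsf I+z_2\mathsf N)\,(\mathsf P^{\mathsf T}+\mathsf T\mathsf N)^{-1}\Sigma\nu\big].
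\]
Then $\operatorname{div}\Cs\nabla W=0$ off $\Gamma$. On both crack faces $\operatorname{Re}\phi'=-1$, so that $(\Cs\nabla W)\nu=-\Sigma\nu$ there.

With $w_*=\min_\pm|w\mp a|$, one has $|\phi'(w)|\le\sqrt a\,w_*^{-1/2}$ and $|\phi''(w)|\le\sqrt a\,w_*^{-3/2}$. By Lemma \ref{lem:cell}, $\Cs$ stays in a compact set of positive definite tensors for all $t$ and all orientations. The Cauchy integral for the matrix function, over a contour in a fixed compact subset of the upper half-plane, therefore gives
\begin{equation}\label{Wbound}
|\nabla W|\le C|\Sigma|\sqrt a\,\tau^{-1/2},\qquad|\nabla^2W|\le C|\Sigma|\sqrt a\,\tau^{-3/2}.
\end{equation}
Also $\nabla W=O(\tau^{-2})$ at infinity.

Let $\zeta$ be smooth, with $\zeta=0$ where $\dist(z,\Gamma)\le R$, $\zeta=1$ where $\dist(z,\Gamma)\ge2R$, and $|\nabla^j\zeta|\le CR^{-j}$ for $j\le3$. The \emph{kinematic predictor} is
\[
\hat\bu(x)=\bu^0(x)+(W(x),0)+\zeta(x)\,\bc[\nabla W(x)](x).
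\]

For the static predictor, let $T=\Sigma+\Cs\nabla W$. This field is locally in $L^3$. It is divergence-free in the sense of distributions on the whole space, since the crack faces are traction-free when $a>R$ and the singularities \eqref{Wbound} carry no force. Hence there are continuous potentials $\Phi$ and, if $d=3$, $\Psi$, with $\nabla\Phi$ continuous and
\[
T_{11}=\partial_2^2\Phi,\quad T_{22}=\partial_1^2\Phi,\quad T_{12}=-\partial_1\partial_2\Phi,\quad T_{13}=\partial_2\Psi,\quad T_{23}=-\partial_1\Psi .
\]
If $a>R$, the traction-free condition says that $\nabla\Phi$ and $\Psi$ are constant along $\Gamma$. The potentials can then be normalised so that $\Phi$, $\nabla\Phi$ and $\Psi$ vanish on $\Gamma$. If $a\le R$, normalise them to vanish in the same way at the origin.

Integrate along the shortest segment from $\Gamma$ in the first case, and from the origin in the second. In the region $R\le\dist(z,\Gamma)\le4R$ this gives
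\[
R^{-2}|\Phi|+R^{-1}\big(|\nabla\Phi|+|\Psi|\big)+|T|+R|\nabla T|\le C|\Sigma|\sqrt{a_+/\tau}.
\]
Let $\tilde T$ be the field obtained from $\zeta\Phi$, $\zeta\Psi$ and $\zeta T_{33}$ in place of $\Phi$, $\Psi$ and $T_{33}$. It is smooth and divergence-free. It vanishes within distance $R$ of $\Gamma$ and equals $T$ beyond distance $2R$. In the region above it satisfies $|\tilde T|+R|\nabla\tilde T|\le C|\Sigma|\sqrt{a_+/\tau}$.

The \emph{static predictor} $\tilde\sigma$ is the self-stress associated with $\tilde T$ by Lemma \ref{lem:lift}. The estimate in that lemma shows that it vanishes on the cut struts.

The mismatch $g_b=\tilde\sigma_b-H_bs_b(\hat\bu)$ of the two predictors is estimated next, for $b\in B_\Gamma$. Write $\tau_b=\tau(z_b)$. If $\dist(z_b,\Gamma)>3R$, then Taylor expansion and Lemmas \ref{lem:cell} and \ref{lem:lift} show that both terms in $g_b$ equal $\sigma_b^\per[T(z_b)]$, up to errors of Euclidean norm at most $C|\Sigma|\sqrt a\,\tau_b^{-3/2}$. Since $|\cdot|_*\le R|\cdot|$,
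\begin{equation}\label{gfar}
|g_b|_*\le CR|\Sigma|\sqrt a\,\tau_b^{-3/2},\qquad |s_b(\hat\bu)|_t\le C|\Sigma|\big(1+\sqrt{a/\tau_b}\,\big).
\end{equation}
If $\dist(z_b,\Gamma)\le3R$, then $\tau_b\le4a_+$. Integrating \eqref{Wbound} along the intact strut and using the bounds on $\tilde T$ gives
\begin{equation}\label{gnear}
|g_b|_*+|s_b(\hat\bu)|_t\le C|\Sigma|\sqrt{a_+/(1+\tau_b)} .
\end{equation}

\subsubsection{The corrector}
The displacement $\bar\bw=\bu^\Gamma-\hat\bu$ is $p$-periodic, and its strain is square summable modulo $p$. Since $\tilde\sigma$ is a self-stress supported on $B_\Gamma$,
\begin{equation}\label{corr}
\Bc_\Gamma(\bar\bw,\bv)=\sum_{b\in B_\Gamma/p}g_b\cdot s_b(\bv)
\end{equation}
for all $p$-periodic $\bv$ that are finitely supported modulo $p$.

Fix $z^0\in\R^2$. Let $\Fc(r)$ and $\Gc(r)$ be the sums of $|s_b(\bar\bw)|_t^2$ and $|g_b|_*^2$, respectively, over the intact struts whose midpoint $z$ satisfies $|(z_1,z_2)-z^0|\le r$ and, if $d=3$, also $0\le z_3<R$.

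The struts in \eqref{gfar} contribute at most $C|\Sigma|^2aR^{d-1}$ to $\Gc(r)$. Those in \eqref{gnear} lie in a layer of width $6R$. Splitting this layer dyadically in $\tau_b$ gives, for $r\ge R$,
\begin{equation}\label{Gbound}
\Gc(r)\le C|\Sigma|^2a_+R^{d-1}\big(1+\log(r/R)\big).
\end{equation}
The logarithm is removed by Widman's hole-filling argument \cite{Wi}.

\begin{lemma}\label{lem:hole}
If $r=16^jR$ with $j\ge0$, then $\Fc(r)\le C\big(\Fc(16r)-\Fc(r)\big)+C\Gc(16r)$.
\end{lemma}
\begin{proof}
Use the grid of side $r$, viewed in the $(z_1,z_2)$-plane. Let $A_k$ be the block of $(2k+1)^2$ squares centred at a square containing $z^0$. Each tip lies in at most two of the closed rings $\overline{A_k\setminus A_{k-1}}$. Choose $k\in\{3,\dots,7\}$ such that this ring contains no tip.

Consecutive squares of the ring are linked, except possibly across two sides lying on the crack line. Each of these sides is either contained in $\Gamma$ or disjoint from it. If at most one is contained in $\Gamma$, the ring is connected by links. If both are, then $\Gamma$ cuts all of $A_k$ in two, and each part of the ring is connected by links.

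Apply the periodic form of Lemma \ref{lem:korn} along these chains, whose length is bounded. This gives a $p$-periodic displacement $\br$, rigid in the first case and rigid on each side of the crack plane in the second, such that
\[
\sum_{x\in\text{ring}}|\bar\bw-\br|^2\le Cr^2\big(\Fc(16r)-\Fc(r)\big).
\]
If $d=3$, the sum is restricted to $0\le x_3<R$. In both cases $\br$ has zero strain on the intact struts in $A_k$.

Let $0\le\chi\le1$ equal $1$ within distance $r/4$ of $A_{k-1}$ and vanish beyond distance $r/2$ from it, with $|\nabla\chi|\le C/r$. Take $\bv=\chi(\bar\bw-\br)$ in \eqref{corr}. Then $s_b(\bv)$ differs from $\chi s_b(\bar\bw)$ only on struts in the ring, and there by at most $Cr^{-1}|\bar\bw-\br|$ evaluated at an end of $b$. The Cauchy--Schwarz inequality gives
\[
\Fc(r)\le C\big(\Fc(16r)-\Fc(r)\big)+C\,\Gc(16r)^{1/2}\Fc(16r)^{1/2}.
\]
The lemma follows from Young's inequality.
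\end{proof}

The lemma can be rewritten as $\Fc(r)\le\vartheta\Fc(16r)+\Gc(16r)$ with a constant $\vartheta<1$. As $\Fc$ is bounded, iteration and \eqref{Gbound} give
\[
\Fc(R)\le\sum_{j\ge0}\vartheta^j\Gc(16^{j+1}R)\le C|\Sigma|^2a_+R^{d-1}.
\]
By \eqref{gfar} and \eqref{gnear}, the sum of $|s_b(\hat\bu)|_t^2$ over the intact struts in any ball of radius $R$ obeys the same bound. Since $z^0$ was arbitrary, \eqref{goal} follows. \qed

\appendix
\section{Existence of equilibria}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:exist}]
Exhaust the frame by connected $p$-periodic subgraphs that are finite modulo $p$. On each of them the strains of $p$-periodic displacements form a finite-dimensional space, and the strain determines the displacement up to a $p$-periodic rigid one. It follows that $\Hc$, taken modulo these rigid displacements, is a Hilbert space with scalar product $\Bc_\emptyset$.

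The form $\Bc_\Gamma$ is symmetric and non-negative, and it differs from $\Bc_\emptyset$ by a form of finite rank. By the Fredholm alternative, it suffices to show that $\Lc_\Gamma(\bv)=0$ whenever $\Bc_\Gamma(\bv,\bv)=0$.

Such a $\bv$ has zero strain on $B_\Gamma$. It is therefore rigid on the component containing all nodes far from $\Gamma$, and this component omits only finitely many nodes modulo $p$. After subtracting a $p$-periodic rigid displacement, $\bv$ is finitely supported modulo $p$. Since $\sigma^\per[\Sigma]$ is a self-stress,
\[
\Lc_\Gamma(\bv)=\sum_{b\in B/p}\sigma_b^\per[\Sigma]\cdot s_b(\bv)=0 .
\]
Two solutions of \eqref{eq} differ by such a $\bv$, which gives the uniqueness statements.
\end{proof}

\end{document}
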